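\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\allowdisplaybreaks

\title{Threshold Testing on Matroids:\\ Semi-Online Prophet Inequalities Beyond the I.I.D.\ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The elements of a matroid carry hidden, independent, non-negative values with known distributions. An algorithm may compare each value once to a threshold, and it learns only the outcome of the comparison. It picks the order and the thresholds adaptively and finally selects an independent set. We prove that a deterministic algorithm obtains $3/4$ of the expected maximum weight of an independent set, for \emph{every matroid} and \emph{arbitrary, non-identical distributions}. For finite discrete distributions, a ratio of $3/4-\eps$ is achievable in polynomial time.

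This exceeds the constant $\beta\approx 0.7454$ that limits online selection and non-adaptive testing already for a single choice among i.i.d.\ values. Hoefer and Schewior, who introduced threshold testing, asked whether $\beta$ can be beaten for non-identical distributions and proposed to study matroid constraints. Our theorem gives a positive answer under both generalizations at once. The guarantee previously available in this generality was essentially $1-1/\e$. For a single choice, we also obtain a ratio of $5/6$ with two thresholds and a uniformly random order.
\end{abstract}

\section{Introduction}

Suppose a company has several vacancies and $n$ applicants, each of whom is eligible for some of the jobs. The sets of applicants that can be hired together form a matroid. The quality of applicant $i$ is a random variable $X_i$, whose distribution reflects what is known from the application. The variables are independent, but there is no reason for them to be identically distributed. The company can give each applicant one pass/fail examination, and it makes all offers after the last one. How well can it do compared to a prophet who knows all qualities exactly?

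With one vacancy and i.i.d.\ variables, this is the \emph{threshold testing} problem of Hoefer and Schewior~\cite{HS23}. It is a counterpart of the gambler's problem. The gambler sees exact values and must decide immediately, whereas a testing algorithm sees one bit per value and decides at the end. The optimal competitive ratio of the gambler is $\beta\approx0.7454$~\cite{HK82,Kertz86,CFHOV21}. Hoefer and Schewior showed that non-adaptive testing is subject to the same bound, while adaptive testing achieves $0.869-o(1)$. Harb~\cite{Harb25} raised this to $0.89$. Guarantees of this kind are called \emph{semi-online prophet inequalities}.

These results exploit that all variables compete for one position and share one scale of quantiles. It was left open whether the advantage of adaptive testing survives without this symmetry. Hoefer and Schewior asked for a ratio above $\beta$ with non-identical distributions, and they named matroids among the constraints to be studied next. For general matroids and distributions, the only guarantees we are aware of are inherited from online algorithms. They are $1-1/\e\approx0.632$~\cite{Yan11,EHKS18} and a recent improvement by about $10^{-6}$~\cite{EH26}.

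We show that the advantage needs neither identical distributions nor a single position. On every matroid and for all independent distributions, adaptive testing achieves a ratio of $3/4$. Thus, the guarantee for testing in this general setting is better than the optimal guarantee for the gambler in the most special one.

\subsection{Techniques and Contribution}

Our main result, Theorem~\ref{thm:main}, is obtained by a greedy algorithm. It gives each tested element its conditional expectation as a weight and keeps track of two numbers. The first is the maximum weight of an independent set of tested elements. The second is the expected maximum weight when, in addition, all untested elements are available with their true values. The \emph{potential} is $1/4$ times the first number plus $3/4$ times the second. It starts at $3/4$ of the prophet's value and ends at the reward of the algorithm. We prove that, in every state, some test does not decrease the potential in expectation.

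The difficulty is that a given element need not have such a test. Its distribution may be spread over many scales, all of which matter against its competitors, and one bit cannot serve them all. We have to exclude that this happens to all untested elements simultaneously. The proof has two parts.

First, we assign to each untested element a \emph{balance}. It depends only on the distribution of the element and that of the critical value which the element has to exceed in order to enter the optimum. Using the concavity of the matroid rank function under Poisson rounding~\cite{DRY11}, we show that the balances have a non-negative sum (Lemma~\ref{lem:balance}).

Second, we show that every element with non-negative balance has a suitable test (Proposition~\ref{prop:onebox}). This is a statement about two random variables, in which the matroid no longer appears. In the main case, the threshold is a sample of the critical value. With probability $0.7$ the sample is unconditioned, and with probability $0.3$ it is conditioned on the element entering the optimum. The analysis reduces to elementary inequalities that can be checked by hand.

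Corollary~\ref{cor:efficient} gives a polynomial-time implementation with ratio $3/4-\eps$. Finally, for a single choice, a short direct argument gives more. The two-threshold rule of~\cite{HS23}, calibrated to the distribution of the maximum, is $5/6$-competitive for non-identical distributions in random order (Theorem~\ref{thm:single}). We do not claim that either constant is optimal.

\subsection{Further Related Work}

For online selection on matroids, the optimal ratio in adversarial order is $1/2$~\cite{KW19}. A ratio of $1-1/\e$ is achievable in an order chosen by the algorithm~\cite{Yan11} and in random order~\cite{EHKS18}. For a single choice, it was recently shown that choosing the order yields exactly $\beta$, also for non-identical distributions~\cite{PT26,SharpFree,SharpOrder}. In random order, the gambler cannot exceed $0.7235$~\cite{GMS23}.

The work closest to ours in technique is that of Esfandiari and Hajiaghayi~\cite{EH26}. For online selection on matroids, they obtain $1-1/\e+1.14\cdot10^{-6}$ in random order and $0.6767$ for i.i.d.\ values. They compare the gain of a single step with the decrease of a multiple of the remaining prophet value, one weight level at a time. For non-identical distributions, they also use a tangent inequality for the Poisson-rounded rank, whose concavity is due to Dughmi, Roughgarden, and Yan~\cite{DRY11}. We use both ingredients. To get past $\beta$, an analysis must in addition profit from the option to abandon an element that has passed its test. Our potential accounts for this option, and Proposition~\ref{prop:onebox} quantifies its value.

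Threshold tests also appear as bids in auctions with bounded communication. Blumrosen, Nisan, and Segal~\cite{BNS07} study such auctions for a single item, with simultaneous and with sequential messages, and bound the loss in terms of the number of possible bids. Harb~\cite{Harb25} treats non-identical distributions in the variant of threshold testing in which a variable may be tested repeatedly. In our model, no variable is tested twice.

\section{Preliminaries}

We are given a matroid $M$ on a set $[n]$ of \emph{boxes}. We may assume that it has no loops. Box $i$ contains a hidden value $X_i\ge0$. The values are independent, and their distributions are known and have finite expectations. In each round, a \emph{testing algorithm} picks an untested box $i$ and a threshold $t$, and it learns whether $X_i\ge t$. Both choices may depend on earlier outcomes. After $n$ rounds, it selects an independent set $I$. For $w\in\mathbb R^n_{\ge0}$, let $f(w)$ be the maximum weight of an independent set, and let $\opt=\E[f(X)]$. The algorithm is \emph{$c$-competitive} if $\E[\sum_{i\in I}X_i]\ge c\cdot\opt$. We write $v^+=\max\{v,0\}$.

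\subparagraph{Online and Non-adaptive Algorithms.}
By backward induction, an optimal online algorithm accepts a box exactly when its value reaches a threshold determined by the previous decisions. Hence, online guarantees carry over to testing. They cannot exceed $\beta$, since the rank-one matroid with i.i.d.\ values is a special case. The same is true for testing algorithms that fix all thresholds in advance: in this special case, their reward with $n$ boxes is at most that of the gambler with $n+1$ boxes~\cite[Proposition~1]{HS23}.

\subparagraph{Critical Values.}
The \emph{critical value} of box $i$ under weights $w$ is
\[
 c_i(w)=\min\bigl\{\ell\ge0 : i\notin\spn\{j\ne i: w_j>\ell\}\bigr\}.
\]
It does not depend on $w_i$. It is non-decreasing in $w$, $1$-Lipschitz in the maximum norm, and at most $\max_j w_j$. Optimality of the matroid greedy algorithm gives $f(w)=\int_0^\infty\rk\{j:w_j>\ell\}\dd\ell$. Writing $(w_{-i},0)$ for $w$ with coordinate $i$ set to zero, we obtain
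\begin{equation}\label{eq:critical}
 f(w)=f(w_{-i},0)+(w_i-c_i(w))^+.
\end{equation}

\subparagraph{Poisson Rounding.}
For a matroid on a ground set $E$ and $\Lambda\in\mathbb R^E_{\ge0}$, let $\Phi(\Lambda)$ be the expected rank of a random set $R$ that contains each $i$ independently with probability $1-\e^{-\Lambda_i}$. The function $\Phi$ is concave~\cite{DRY11}. Indeed, $\partial_i\Phi=\Pr[i\notin\spn R]$ and
\[
 -\partial_i\partial_j\Phi=\Pr\bigl[i,j\notin\spn R\text{ and }i\in\spn(R\cup\{j\})\bigr].
\]
For fixed $R$, the event on the right defines an equivalence relation on $E\setminus\spn R$. Its indicator matrix consists of all-ones blocks and is positive semidefinite.

We use concavity through the following lemma. Throughout, for $u\in[0,1]$, let
\[
 \varphi(u)=1-u+u\ln u=\sum_{k\ge2}\frac{(1-u)^k}{k(k-1)}\in[0,1].
\]

\begin{lemma}\label{lem:tangent}
Consider a matroid on $E$. Let $R$ contain each $i\in E$ independently with probability $q_i$, and let $u_i=\Pr[i\notin\spn(R\setminus\{i\})]$. Then, for every independent set $I$,
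\[
 \E[\rk R]\ \ge\ \sum_{i\in E}u_i\bigl(q_i-\varphi(1-q_i)\bigr)+\sum_{i\in I}\varphi\bigl((1-q_i)u_i\bigr).
\]
\end{lemma}

\begin{proof}
By continuity, we may assume $q_i<1$ for all $i$. Let $\Lambda_i=-\ln(1-q_i)$ and $v_i=\partial_i\Phi(\Lambda)=(1-q_i)u_i$. Note that $v_i>0$ for $i\in I$. Put $\Lambda'_i=-\ln v_i$ for $i\in I$ and $\Lambda'_i=0$ otherwise. Since $I$ is independent, $\Phi(\Lambda')=\sum_{i\in I}(1-v_i)$. By concavity,
\[
 \Phi(\Lambda)\ge\Phi(\Lambda')+\sum_{i\in E}v_i(\Lambda_i-\Lambda'_i)=\sum_{i\in E}v_i\Lambda_i+\sum_{i\in I}\varphi(v_i).
\]
Finally, $v_i\Lambda_i=u_i(q_i-\varphi(1-q_i))$.
\end{proof}

\section{Adaptive Testing on Matroids}\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
For every matroid and all independent non-negative values with finite expectations, there is a deterministic $3/4$-competitive testing algorithm.
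\end{theorem}

\subsection{Testing Algorithm}

A \emph{state} consists of the set $N$ of untested boxes and a weight vector $w$. For a tested box $j$, the weight $w_j$ is the expectation of $X_j$ conditioned on the outcome of its test. For $j\in N$, we set $w_j=0$. Let $Y$ be the random vector with $Y_j=X_j$ for $j\in N$ and $Y_j=w_j$ otherwise. The \emph{potential} of the state is
\[
 \Psi(N,w)=\tfrac14 f(w)+\tfrac34\,\E[f(Y)].
\]
In each round, the algorithm performs a test that does not decrease $\Psi$ in expectation. At the end, it selects an independent set of maximum weight under $w$. We have to show that such a test always exists.

Fix a state with $N\neq\emptyset$ and a box $i\in N$. The following quantities depend on $i$, and we add the index only when several boxes are discussed. Let $X=X_i$, $\sigma=c_i(w)$, and $\tau=c_i(Y)$. Then $\sigma$ is a number, and $\tau\ge\sigma$ is an integrable random variable independent of $X$. For each \emph{level} $\ell\ge\sigma$, let
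\[
 q_\ell=\Pr[X>\ell]\qquad\text{and}\qquad u_\ell=\Pr[\tau\le\ell].
\]
For $a\in[0,1]$, let $C(a)=\int_\sigma^\infty(a-u_\ell)^+\dd\ell$. We define the \emph{surplus} $S$ and the \emph{gain} $g$ of the box by
\[
 S=\E[(X-\tau)^+]=\int_\sigma^\infty q_\ell u_\ell\dd\ell,\qquad
 g=\max_{a\in[0,1]}\E\Bigl[\bigl((\tfrac13+a)(X-\sigma)-C(a)\bigr)^+\Bigr].
\]

\begin{lemma}\label{lem:drift}
Some test of box $i$ changes the potential by at least $\frac34(g-S)$ in expectation.
\end{lemma}

\begin{proof}
Let $\gamma(v)=\frac13(v-\sigma)^++\E[(v-\tau)^+]$. Consider any test, and let $m$ be the conditional expectation of $X$ given its outcome. By~\eqref{eq:critical}, the expected change of the potential is
\begin{equation}\label{eq:change}
 \tfrac34\bigl(\E[\gamma(m)]-S\bigr).
\end{equation}
Let $a$ attain the maximum in the definition of $g$. For $v\ge\sigma$, we have $\E[(v-\tau)^+]=\int_\sigma^vu_\ell\dd\ell\ge a(v-\sigma)-C(a)$. Hence, $\gamma(v)\ge(\frac13+a)(v-\sigma)-C(a)$. Now test for the threshold $\sigma+C(a)/(\frac13+a)$. Using this affine bound after a positive outcome and $\gamma\ge0$ after a negative one, we get $\E[\gamma(m)]\ge g$.
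\end{proof}

It remains to find a box with $g\ge S$. Until the final proof of this section, we assume that the distributions of the untested boxes have no atoms.

\subsection{Choosing a Box}

Let $x=\Pr[X>\tau]$. This is the probability that the box belongs to the optimum under $Y$. For $\ell\ge\sigma$, put
\begin{equation}\label{eq:D}
 D(\ell)=\Pr[X>\tau>\ell]+u_\ell\,\varphi(1-q_\ell)-x\,\varphi\bigl((1-q_\ell)u_\ell\bigr).
\end{equation}
We call $\int_\sigma^\infty D(\ell)\dd\ell$ the \emph{balance} of the box. The integral converges absolutely because $\varphi(u)\le1-u$ and both $X$ and $\tau$ are integrable.

\begin{lemma}\label{lem:balance}
The balances of the untested boxes have a non-negative sum.
\end{lemma}

\begin{proof}
Fix $\ell\ge0$ and let $E=\{i\in N:\sigma_i\le\ell\}$. It suffices to show $\sum_{i\in E}D_i(\ell)\ge0$. Let $P=\{j:w_j>\ell\}$, so that $E=N\setminus\spn P$. Let $M'$ be obtained from $M$ by contracting $P$ and restricting to $E$, and denote its rank function by $\rk'$. Consider the random sets
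\[
 R=\{i\in E:X_i>\ell\}\qquad\text{and}\qquad B=\{i\in E:X_i>\tau_i\}.
\]
For $i\in E$, we have $\tau_i\le\ell$ if and only if $R\setminus\{i\}$ does not span $i$ in $M'$. Thus, $q_i=\Pr[X_i>\ell]$ and $u_i=\Pr[\tau_i\le\ell]$ are the quantities of Lemma~\ref{lem:tangent} for $M'$ and $R$.

We claim that, almost surely,
\begin{equation}\label{eq:rankB}
 \rk'B\ge\rk'R+|B\setminus R|.
\end{equation}
Almost surely, every $i\in R\setminus B$ satisfies $X_i<\tau_i$, and so it is spanned in $M'$ by the members of $R$ with strictly larger values. By induction, $B\cap R$ spans $R$ in $M'$. Every $i\in B\setminus R$ satisfies $\tau_i<X_i\le\ell$. Therefore, it is not spanned in $M$ by $P$, $R$, and the other members of $B$ with value at least $X_i$ together. When we add the boxes of $B\setminus R$ to $B\cap R$ in order of decreasing value, each of them increases the rank in $M'$. This proves~\eqref{eq:rankB}.

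Let $I$ be a basis of $B$ in $M'$, and write $\varphi_i=\varphi((1-q_i)u_i)\le1$. By~\eqref{eq:rankB}, we have $|B\setminus I|\le|B\cap R|-\rk'R$, and hence
\[
 \E\Bigl[\sum_{i\in I}\varphi_i\Bigr]\ge\sum_{i\in E}x_i\varphi_i-\E\bigl[|B\cap R|\bigr]+\E[\rk'R].
\]
Lemma~\ref{lem:tangent} holds for every fixed independent set, so we may average it over the distribution of $I$. Together with the last inequality, this gives
\[
 \E\bigl[|B\cap R|\bigr]\ge\sum_{i\in E}\bigl(q_iu_i-u_i\varphi(1-q_i)+x_i\varphi_i\bigr).
\]
The lemma follows since $\Pr[i\in B\cap R]=q_iu_i+\Pr[X_i>\tau_i>\ell]$.
\end{proof}

\subsection{Choosing a Threshold}

The second part of the argument concerns a single box.

\begin{proposition}\label{prop:onebox}
A box with non-negative balance satisfies $g\ge S$.
\end{proposition}

If $x=0$, then $S=0$ and there is nothing to prove. Assume $x>0$. For $y\in(0,1)$, let $t(y)=\min\{\ell\ge\sigma:u_\ell\ge y\}$ be the $y$-quantile of $\tau$, and put
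\[
 r(y)=\frac{q_{t(y)}}{x},\qquad W(y)=\int_y^1r(y')\dd y'.
\]
The function $r$ is a non-increasing probability density. It describes the quantile of $\tau$ conditioned on $X>\tau$. Accordingly, $W$ is convex with $W(0)=1$ and $W(1)=0$. When a level $\ell$ is fixed, we abbreviate
\[
 q=q_\ell,\qquad u=u_\ell,\qquad z=1-u,\qquad \rho=q/x,\qquad s=\rho u .
\]
Then $r(y)\ge\rho$ for $y\le u$ and $r(y)\le\rho$ for $y>u$. In particular,
\begin{equation}\label{eq:area}
 \int_0^1\min\{r(y),\rho\}\dd y=s+W(u)\le1.
\end{equation}

We bound $g$ from below by averaging over thresholds. For all $t\ge\sigma$ and $a\in[0,1]$,
\[
 g\ge\E\Bigl[\bigl((\tfrac13+a)(X-\sigma)-C(a)\bigr)\mathbf 1_{X>t}\Bigr]
 =\int_\sigma^\infty\Bigl((\tfrac13+a)\min\{q_t,q_\ell\}-q_t(a-u_\ell)^+\Bigr)\dd\ell .
\]
A \emph{scheme} is a pair of measurable functions $p\colon(0,1)\to\mathbb R_{\ge0}$ and $a\colon(0,1)\to[0,1]$ with $\int_0^1p(y)\dd y\le1$. We apply the last inequality to $t(y)$ and $a(y)$ and integrate with weight $p(y)$. Since $g\ge0$, every scheme satisfies
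\begin{equation}\label{eq:scheme}
 g-S\ge x\int_\sigma^\infty(G-s)\dd\ell,\qquad\text{where}\quad
 G=\int_0^1p\cdot\Bigl((\tfrac13+a)\min\{r,\rho\}-r\,(a-u)^+\Bigr)\dd y .
\end{equation}
Here $p,a,r$ are functions of $y$, whereas $G,s,\rho,u$ are functions of $\ell$.

Call a level \emph{strong} if
\[
 u\ge\tfrac23\qquad\text{and}\qquad\rho\ge\min\bigl\{1,\ 1.6\,(u+\tfrac13)^{-6}\bigr\}.
\]
At a strong level, the box is unlikely to be blocked, and the values above the level account for a sizable part of $x$. One such level suffices, whatever the balance is.

\begin{lemma}\label{lem:strong}
If the box has a strong level, then $g\ge S$.
\end{lemma}

\begin{proof}
Let $u^*$ and $\rho^*$ be the parameters of a strong level. Then
\begin{equation}\label{eq:Wlower}
 W(y)\ge\rho^*(u^*-y)\qquad\text{for all }y\le u^*.
\end{equation}
If $\rho^*\ge1$, take the scheme $p\equiv1$, $a\equiv\frac23$. By~\eqref{eq:area} and~\eqref{eq:Wlower}, every level has $G=s+W(u)-(\frac23-u)^+\ge s$, and we are done by~\eqref{eq:scheme}.

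Otherwise, $\rho^*A^6\ge1.6$ for $A=u^*+\frac13$. We take
\[
 a(y)=y+\frac{W(y)}{r(y)}\qquad\text{and}\qquad p(y)=\frac1{\frac13+a(y)},
\]
with $a(y)=1$ where $r(y)=0$. Monotonicity of $r$ gives $y\le a(y)\le1$. Convexity of $W$ gives
\[
 r(y)(a(y)-u)=W(y)-r(y)(u-y)\le W(u)
\]
for all $y$ and $u$. With $T=\int_0^1p(y)\dd y$, every level therefore has $G\ge s+W(u)-T\cdot W(u)$. It remains to prove $T\le1$.

For $y<u^*$, let $\theta(y)=\min\{\frac13,(u^*-y)/A\}$. By the Cauchy--Schwarz inequality,
\[
 p(y)\le\frac{(1-\theta(y))^2}{y+\frac13}+\theta(y)^2\,\frac{r(y)}{W(y)}.
\]
Splitting at $y=u^*-A/3$, the first term integrates over $(0,u^*)$ to $\frac49\ln(2A)+\frac5{18}$. For the second term, we write $\theta^2=\int_0^\theta2\eta\dd\eta$ and use $r/W=-(\ln W)'$ and~\eqref{eq:Wlower}. This yields
\[
 \int_0^{u^*}\theta^2\frac rW\dd y=\int_0^{1/3}2\eta\ln\frac1{W(u^*-A\eta)}\dd\eta
 \le\int_0^{1/3}2\eta\ln\frac1{\rho^*A\eta}\dd\eta=\frac19\ln\frac3{\rho^*A}+\frac1{18}.
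\]
Finally, $a(y)\ge y$ implies $\int_{u^*}^1p(y)\dd y\le\ln\frac4{3A}$. Altogether,
\[
 T\le\frac13+\frac19\ln\frac{48\,(4/3)^9}{\rho^*A^6}\le\frac13+\frac19\ln400<1,
\]
because $48\,(4/3)^9<640$ and $\e^6>400$.
\end{proof}

For boxes without a strong level, we use the scheme
\begin{equation}\label{eq:mainscheme}
 p(y)=0.7+0.3\,r(y),\qquad a(y)=\max\Bigl\{y,\ \frac{0.7}{p(y)}\Bigr\}.
\end{equation}
It may have $G<s$ at some levels. The next lemma shows that the balance pays for this deficit. From now on, let $\nu=49/60$.

\begin{lemma}\label{lem:level}
Under the scheme~\eqref{eq:mainscheme}, every level $\ell$ that is not strong satisfies $G-s\ge\nu D(\ell)/x$.
\end{lemma}

The proof uses two elementary estimates, which we verify in the appendix. In both, $u\in(0,1]$, $z=1-u$, and $\lambda=\ln(1/u)$.

\begin{lemma}\label{lem:Pi}
Let $h\in[0,1]$, let $j(\xi)=\xi(0.7z-0.3\xi)$, and let
\[
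 \Pi=\nu\varphi(u)-j\bigl(\min\{1-zh,\tfrac76z\}\bigr)-zh\bigl(0.7z-\tfrac{13}{60}\bigr)+0.3\,uzh^2 .
\]
Then $\Pi\ge0$ if $u\ge\frac12$, and $\Pi\ge-uh/30$ if $u\le\frac12$.
\end{lemma}

\begin{lemma}\label{lem:H}
Let $0\le\rho\le1/u$, let $d=(\rho-1)^+$, and let
\[
 H=H(\rho,\lambda)=\max_{v\in[0,1]}v\Bigl(\frac{\rho-v}{2-v}-\lambda\Bigr).
\]
\begin{enumerate}[label=(\alph*)]
 \item If $u\ge\frac23$ and $\rho\le\min\{1,1.6\,(u+\frac13)^{-6}\}$, then $\nu H\le\frac\rho{30}$.
 \item If $\frac12\le u\le\frac23$, then $\nu H\le\frac\rho{30}+\frac{d^2}{10z}$.
 \item If $u\le\frac12$ and $\rho\le2$, then $\nu H\le\frac d{30z}+\frac{d^2}{10z}$.
 \item If $\rho\ge2$, then $H\le(\rho-1-\lambda)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:level}.]
Write $W=W(u)$, so that $\Pr[X>\tau>\ell]=xW$. If $u=0$, then $s=D(\ell)=0$ and $G=\frac13\int_0^1pr\dd y\ge0$. So let $u>0$ and $\lambda=\ln(1/u)$.

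\emph{An upper bound on $D$.} Expanding the definition of $\varphi$ shows
\[
 \varphi((1-q)u)=\varphi(u)+u\varphi(1-q)+qu\lambda.
\]
Moreover, $-\ln(1-q)\ge2q/(2-q)$ implies $\varphi(1-q)\le q^2/(2-q)$. Since $q(1-x)/x=\rho-q$, we obtain
\begin{equation}\label{eq:Dupper}
 \frac{D(\ell)}x=W-\varphi(u)+u\Bigl(\frac{1-x}x\,\varphi(1-q)-q\lambda\Bigr)\le W-\varphi(u)+uH(\rho,\lambda).
\end{equation}

\emph{A lower bound on $G$.} For $y>u$, we have $r\le\rho$ and $a>u$, so the integrand of $G$ equals $(\frac13+u)pr$. For $y\le u$, we have $r\ge\rho$, $pa\ge0.7$, and $p(a-u)^+=(0.7z-0.3ur)^+$. Furthermore, $\int_0^u(p/3+0.7)\dd y=u+\frac u{30}+\frac{z-W}{10}$. Therefore,
\begin{equation}\label{eq:Glower}
 G-s\ge\frac s{30}+\frac{\rho(z-W)}{10}-J+\bigl(\tfrac13+u\bigr)\int_u^1r\,(0.7+0.3r)\dd y,
\end{equation}
where $J=\int_0^ur\,(0.7z-0.3ur)^+\dd y$.

With $j$ as in Lemma~\ref{lem:Pi}, $J$ is the average of $j(ur(y))^+$ over $y\in(0,u)$. The average of $ur(y)$ over this interval is $1-W$. The function $\xi\mapsto j(\min\{\xi,\frac76z\})$ is concave and at least $j(\xi)^+$ for $\xi\ge0$. By Jensen's inequality, $J\le j(\min\{1-W,\frac76z\})$.

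Let $h=W/z$ be the average of $r$ over $(u,1)$, with $h=0$ if $z=0$. Then $h\le\min\{1,\rho\}$, and the last integral in~\eqref{eq:Glower} is at least $zh(0.7+0.3h)$. We also have $\rho(z-W)=zh(1-h)+z(\rho-h)(1-h)$. Substituting these facts into~\eqref{eq:Glower} and collecting terms gives
\[
 \Sigma:=G-s-\nu\bigl(W-\varphi(u)\bigr)\ \ge\ \Pi+\frac{u\rho}{30}+\frac{z(\rho-h)(1-h)}{10}.
\]
By~\eqref{eq:Dupper}, it suffices to show $\Sigma\ge\nu uH$.

\emph{Comparing the bounds.} If $u\ge\frac23$, then $\Sigma\ge u\rho/30$ by Lemma~\ref{lem:Pi}, and Lemma~\ref{lem:H}(a) applies because the level is not strong. Now let $u<\frac23$. By~\eqref{eq:area}, we have $\rho u+zh\le1$. Together with $h\le\min\{1,\rho\}$, this implies $1-h\ge ud/z$ and $\rho-h\ge d/z$ for $d=(\rho-1)^+$. Lemma~\ref{lem:Pi} then yields
\[
 \frac\Sigma u\ge\frac\rho{30}+\frac{d^2}{10z}\quad\text{if }u\ge\tfrac12,
 \qquad\qquad
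 \frac\Sigma u\ge\frac d{30z}+\frac{d^2}{10z}\quad\text{if }u\le\tfrac12 .
\]
By Lemma~\ref{lem:H}(b) and~(c), we are done unless $\rho>2$ and $H>0$.

In this last case, let $L=1-s-W\ge0$. Lemma~\ref{lem:H}(d) gives $uH\le s-1+\varphi(u)$, so $D(\ell)/x\le-L$ by~\eqref{eq:Dupper}. Thus, we only need $G-s+\nu L\ge0$. Since $ur\ge s$ on $(0,u)$, we have $J\le(s+L)(0.7z-0.3s)^+$. If $0.7z\le0.3s$, then $J=0$, and~\eqref{eq:Glower} gives $G\ge s$. Otherwise, let $A=\frac13+u$. Using $z-W=s-u+L$ in~\eqref{eq:Glower},
\[
 G-s+\nu L\ge s\Bigl(\frac1{30}+\frac{\rho-1}{10}-0.7z+0.3s\Bigr)+L\Bigl(\nu+\frac\rho{10}-0.7z+0.3s\Bigr)+0.7AW .
\]
The coefficient of $L$ is at least $\nu+0.2-0.7z\ge0.7A$. As $L+W=1-s$, the right-hand side is at least
\[
 \frac{0.3A}u\,s^2-s+0.7A .
\]
This quadratic in $s$ is positive. Indeed, $A^2\ge\frac43u$, so its discriminant $1-0.84A^2/u$ is negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onebox}.]
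If there is a strong level, apply Lemma~\ref{lem:strong}. If not, then~\eqref{eq:scheme} and Lemma~\ref{lem:level} give $g-S\ge\nu\int_\sigma^\infty D(\ell)\dd\ell\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Consider a state with $N\ne\emptyset$. If the untested values have no atoms, then Lemma~\ref{lem:balance} and Proposition~\ref{prop:onebox} show that $\max_{i\in N}(g_i-S_i)\ge0$. For general distributions, add independent noise, uniform on $[0,\delta]$, to each untested value. This removes all atoms, leaves each $\sigma_i$ unchanged, and changes each of $X_i$, $\tau_i$, and $C_i(a)$ by at most $\delta$. Thus, $g_i$ and $S_i$ change by $O(\delta)$. Letting $\delta\to0$, we get $\max_{i\in N}(g_i-S_i)\ge0$ for the original distributions as well.

The algorithm picks a box that maximizes $g_i-S_i$ and performs the test from Lemma~\ref{lem:drift}. Conditioned on any history, the values remain independent, and the untested ones keep their distributions. Hence, the expected potential never decreases. Its initial value is $\frac34\opt$. Its final value is $f(w)$, which is the conditional expectation of the reward.
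\end{proof}

\section{Discrete Distributions}

The algorithm needs the distributions of the critical values, which may be hard to compute exactly. Sampling is sufficient, and rare large values cause no difficulty. Suppose that each distribution is given as a finite list of values and probabilities, and that the matroid is given by an independence oracle.

\begin{corollary}\label{cor:efficient}
For finite discrete distributions and every $\eps>0$, there is a randomized $(3/4-\eps)$-competitive testing algorithm whose running time is polynomial in the input size and $1/\eps$.
\end{corollary}

\begin{proof}
In each round, draw $k$ independent samples of $Y$ and compute the critical values of all untested boxes in each sample. Let $\delta$ be the largest uniform distance, over $i\in N$, between the empirical and the true distribution function of $\tau_i$. The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart90} and a union bound give $\Pr[\delta>\eta]\le2n\e^{-2k\eta^2}$. Thus, $\E[\delta]=O(\sqrt{\ln(2n)/k})$.

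Only thresholds in the supports need to be considered. For each such test, evaluate~\eqref{eq:change} with the empirical distribution of $\tau_i$, and perform the test with the best estimate. Since $\E[(v-\tau_i)^+]=\int_0^v\Pr[\tau_i\le\ell]\dd\ell$, each estimate is off by at most
\[
 \tfrac34\,\delta\,(\E[m]+\E[X_i])=\tfrac32\,\delta\,\E[X_i]\le\tfrac32\,\delta\,\opt .
\]
Some test has a non-negative expected change. Therefore, the chosen test decreases the potential by at most $3\,\E[\delta]\cdot\opt$ in expectation. With $k=O(n^2\eps^{-2}\ln(2n))$, the loss over all rounds is at most $\eps\cdot\opt$.
\end{proof}

\section{A Single Choice in Random Order}

If only one box is selected, a better ratio is possible without control over the order. We use the two-threshold rule of Hoefer and Schewior~\cite{HS23}. As in the blind strategies of Correa, Saona, and Ziliotto~\cite{CSZ21}, the thresholds are quantiles of the maximum, and the analysis is by stochastic dominance.

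\begin{theorem}\label{thm:single}
For a single choice among independent values with continuous distributions, there is a $5/6$-competitive algorithm that tests the boxes in uniformly random order and uses two thresholds.
\end{theorem}

\begin{proof}
Let $F$ be the distribution function of $\max_iX_i$. Choose $t_1<t_2$ with $F(t_1)=\frac16$ and $F(t_2)=\frac{11}{16}$. Test for $t_1$ until a test is positive, and then for $t_2$ until another test is positive. Ignore any remaining boxes and select the last box with a positive test, if there is one. Condition on the values. If some value reaches $t_2$, then so does the selected one, and by symmetry the selected box is uniform among those that reach $t_2$. Otherwise, it is uniform among those that reach $t_1$.

Let $\psi(v)=\int_0^1v^y\dd y$. We claim that, for $t\le\ell$ with $F(t)>0$, a uniformly random box among those that reach $t$ exists and exceeds $\ell$ with probability at least
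\begin{equation}\label{eq:uniform}
 (1-F(\ell))\cdot\psi\bigl(F(t)/F(\ell)\bigr).
\end{equation}
Condition on the set of boxes that exceed $\ell$, and suppose it is non-empty. Each other box $j$ reaches $t$ independently with some probability $p_j$, where $\prod_j(1-p_j)\ge F(t)/F(\ell)$. If $K$ of them do, we succeed with probability at least $1/(1+K)$. The claim follows from
\[
 \E\Bigl[\frac1{1+K}\Bigr]=\int_0^1\prod_j(1-yp_j)\dd y\ge\int_0^1\prod_j(1-p_j)^y\dd y .
\]

Now fix $\ell$ and let $v=F(\ell)$. We show that the reward exceeds $\ell$ with probability at least $\frac56(1-v)$. For $\ell\le t_1$, this probability is at least $\frac56$. For $\ell\ge t_2$, we use~\eqref{eq:uniform} with $t=t_2$ and $\psi(\frac{11}{16})>\frac56$. For $t_1<\ell<t_2$, we apply~\eqref{eq:uniform} to the values conditioned on lying below $t_2$. The probability is then at least
\[
 \tfrac5{16}+\bigl(\tfrac{11}{16}-v\bigr)\psi\bigl(\tfrac1{6v}\bigr)
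 =1-v-\bigl(\tfrac{11}{16}-v\bigr)\Bigl(1-\psi\bigl(\tfrac1{6v}\bigr)\Bigr).
\]
The function $1-\psi(\frac1{6v})$ is concave in $v$. Its tangent at $v=\e/6$ is $\frac{3-\e}\e+\frac{6(\e-2)}{\e^2}v\le0.104+0.584v$. Finally,
\[
 \tfrac16(1-v)-\bigl(\tfrac{11}{16}-v\bigr)(0.104+0.584v)\ge0.095-0.465v+0.584v^2>0,
\]
since the discriminant is negative. Integrating over $\ell$ proves the theorem.
\end{proof}

\section{Conclusion}

One adaptive threshold test per element recovers $3/4$ of the prophet's value on every matroid and for all independent distributions. The separation between adaptive testing and online selection, previously known for a single choice among i.i.d.\ values, thus holds in this full generality.

The optimal ratio remains open. In particular, we do not know whether any matroid or any family of non-identical distributions is harder than a single choice among i.i.d.\ values. Our matroid algorithm also relies on choosing the next box. It would be interesting to know whether $\beta$ can be exceeded on all matroids in random order, or even in an order fixed by an adversary.

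\appendix

\section{Missing Proofs}

\subsection{Proof of Lemma~\ref{lem:Pi}}

The maximum of $j$ is $j(\frac76z)=\nu z^2/2$. The series for $\varphi$ gives $\varphi(u)-\frac{z^2}2\ge\frac{z^3}6+\frac{z^4}{12}$.

\subparagraph{Case 1: $z\le\frac12$.}
Here $0.7z-\frac{13}{60}\le\frac4{15}z$ and $0.3u\ge0.15$. Minimizing over $h$,
\[
 \Pi\ge\frac{\nu z^3}6-\frac4{15}z^2h+0.15zh^2\ge z^3\Bigl(\frac{49}{360}-\frac{16}{135}\Bigr)\ge0 .
\]

\subparagraph{Case 2: $z\ge\frac12$ and $zh\ge1-\frac76z$.}
Expanding $j(1-zh)$ and minimizing over all real $h$, we get
\begin{align*}
 \Pi+\frac{uh}{30}&=\nu\varphi(u)-0.7z+0.3-h\Bigl(\frac5{12}z-\frac1{30}\Bigr)+0.3zh^2\\
 &\ge\nu\varphi(u)-0.7z+0.3-\frac{125}{864}z+\frac5{216}-\frac1{1080z}\\
 &\ge\nu\varphi(u)-0.845z+0.321 .
\end{align*}
Since $\varphi$ is convex, $\varphi(u)\ge1-\e^{-k}-ku$ for every $k\ge0$. For $k=1.035$, we have $\e^{-k}<0.3553$ and obtain $\nu\varphi(u)\ge0.845z-0.319$. Hence, $\Pi+uh/30>0$.

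\subparagraph{Case 3: $z\ge\frac12$ and $zh\le1-\frac76z$.}
Let $W=zh$ and $b=0.7z-\frac{13}{60}-\frac u{30z}$. Then
\begin{equation}\label{eq:case3}
 \Pi+\frac{uh}{30}=\nu\Bigl(\varphi(u)-\frac{z^2}2\Bigr)-bW+\frac{0.3u}zW^2 .
\end{equation}
Both $b$ and $b-0.28z$ are increasing in $z$. We have $b=0.1$ at $z=\frac12$ and $b=\frac{19}{120}<0.16$ at $z=\frac47$.

If $z\le\frac47$, then $0<b\le0.28z$ and $u\ge\frac37$. Minimizing over $W$ shows that~\eqref{eq:case3} is at least
\[
 \frac{5\nu}{24}z^3-\frac{zb^2}{1.2u}\ge z^3(0.17-0.153)>0 .
\]
If $z\ge\frac47$, then $1-\frac76z\le\frac13$. On the interval $0\le W\le1-\frac76z$, the derivative of~\eqref{eq:case3} with respect to $W$ is at most $-\frac{19}{120}+0.2\cdot\frac34<0$. The minimum is thus attained at $W=1-\frac76z$, which is covered by Case~2. \qed

\subsection{Proof of Lemma~\ref{lem:H}}

As a maximum of affine functions, $H$ is jointly convex in $(\rho,\lambda)$. It is non-increasing in $\lambda$, and $H(0,\lambda)=0$ for $\lambda\ge0$. Consequently, $H/\rho$ is non-decreasing in $\rho$.

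The quotient $\frac{\rho-v}{2-v}=1-\frac{2-\rho}{2-v}$ is at most $\rho-1$ if $\rho\ge2$. This proves~(d). If $\rho\le2$, the quotient is at most $\rho/2$, so
\begin{equation}\label{eq:H1}
 H\le(\rho/2-\lambda)^+ .
\end{equation}
If $\rho\le2$ and $\lambda\le1$, the inequality of arithmetic and geometric means gives
\begin{align}
 H&=\max_{v\in[0,1]}\Bigl(2(1-\lambda)+(2-\rho)-(2-v)(1-\lambda)-\frac{2(2-\rho)}{2-v}\Bigr)\nonumber\\
 &\le\bigl(\sqrt{2-2\lambda}-\sqrt{2-\rho}\,\bigr)^2 .\label{eq:H2}
\end{align}

\subparagraph{Part (a).}
Since $\nu/25<1/30$, it suffices to show $H\le\rho/25$. The set of non-negative pairs $(\rho,\lambda)$ with this property is convex, and it is closed under decreasing $\rho$ and increasing $\lambda$. It contains the points
\[
 (0.29,\ 0),\qquad(0.76,\ 0.2),\qquad(1,\ 0.28),
\]
at which the right-hand side of~\eqref{eq:H2} is at most $0.0114$, $0.023$, and $0.04$, respectively.

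The bound $1.6\,(\frac43-z)^{-6}$ on $\rho$ is convex in $z$. At $z=0$, $0.2$, and $0.25$, it is at most $0.29$, $0.76$, and $1$, respectively. For $z\in[0,0.2]$, we have $\lambda\ge z$ and compare with the segment between the first two points. For $z\in[0.2,0.25]$, we have
\[
 \lambda\ge\ln1.25+1.25(z-0.2)\ge0.2+1.6(z-0.2)
\]
and compare with the segment between the last two points. For $z\in[0.25,\frac13]$, we have $\rho\le1$ and $\lambda\ge\ln\frac43>0.28$ and compare with the last point.

\subparagraph{Part (b).}
Here $\rho\le2$ and $\lambda\ge\ln\frac32$. From~\eqref{eq:H2} and~\eqref{eq:H1},
\begin{equation}\label{eq:values}
 \nu H(\tfrac54,\ln\tfrac32)<0.0412,\qquad
 \nu H(\tfrac32,\ln\tfrac32)<0.121,\qquad
 \nu H(2,\ln2)<0.251 .
\end{equation}
The first value is less than $\frac54\cdot\frac1{30}$, which settles $\rho\le\frac54$.

Now fix $\rho\in[\frac54,2]$. We need $z(\nu H-\rho/30)\le d^2/10$ for $z\in[z_0,\frac12]$, where $z_0=\max\{\frac13,1-\frac1\rho\}$. For fixed $v$, let $K=\frac{\rho-v}{2-v}\le\frac\rho2\le\frac1{2u}$. On this range of $z$,
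\[
 \frac{\partial}{\partial z}\Bigl[z\Bigl(\nu v(K-\lambda)-\frac\rho{30}\Bigr)\Bigr]=\nu v\Bigl(K-\lambda-\frac zu\Bigr)-\frac\rho{30}<0,
\]
because $K-z/u\le(\frac12-z)/u\le\frac14<\lambda$. Hence, we only have to check $z=z_0$.

For $\rho=\frac54+t\le\frac32$, we have $z_0=\frac13$. By convexity and~\eqref{eq:values}, $\nu H\le0.042+0.316t$. Therefore,
\[
 \frac\rho{30}+0.3d^2-\nu H\ge0.018-0.133t+0.3t^2 .
\]
For $\rho=\frac32+t\le2$, we have $z_0=d/\rho$ and $\lambda=\ln\rho$. The function $H(\rho,\ln\rho)$ is a maximum of convex functions of $\rho$, so~\eqref{eq:values} gives $\nu H\le0.121+0.26t$. Therefore,
\[
 \frac\rho{30}+\frac{\rho d}{10}-\nu H\ge0.004-0.027t+0.1t^2 .
\]
Both quadratics have negative discriminants and are thus positive.

\subparagraph{Part (c).}
By~\eqref{eq:H1}, we may assume $\rho>2\lambda>1$, so that $\rho=1+d$. For $z\ge\frac12$, the function $z(\rho/2-\lambda)$ has derivative $\rho/2-\lambda-z/u<0$. Hence, $\nu zH\le\frac\nu2\bigl(\frac{1+d}2-\ln2\bigr)$, and
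\[
 \frac d{30}+\frac{d^2}{10}-\nu zH\ge0.078-0.171d+0.1d^2>0,
\]
again because the discriminant is negative. \qed

\end{document}
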